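\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22cm, width=16.5cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the Hodge--log-gas correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a large class of translation invariant log-gases, we prove that the $1/N$ expansion near one end of a long support is given in every genus by Hodge integrals if the end is soft, and by $\Theta$-Hodge integrals if it is hard. The Hodge class is read off from the Wiener--Hopf factor of the interaction. No Calabi--Yau condition is needed, and all Hodge and $\Theta$-Hodge integrals are recovered in this way. As an application, we find the strong coupling asymptotics, in every genus $g\geq2$, of the eigenvalue integral for the trivial vacuum of the polarized IKKT model.
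\end{abstract}

\maketitle

\section{Introduction and statements of the results}

The purpose of this paper is to attach a Hodge class to a pair interaction between particles on the line, and to show that this class governs the edge of the resulting gas to all orders in~$1/N$. We call this the {\it Hodge--log-gas correspondence}.

On the moduli space $\Mb_{g,n}$ of stable curves, consider the cotangent line classes $\psi_1,\dots,\psi_n$, the Hodge bundle $\mathbb{E}$ with Chern polynomial $\Lambda(z)=\sum_j\lambda_jz^j$, and Norbury's class $\Theta_{g,n}$ of complex degree $2g-2+n$~\cite{N}. By a {\it Hodge class} we mean
\beq\label{Omega}
\Omega=\exp\sum_{j\geq1}\frac{(2j)!}{B_{2j}}\,\sigma_j\,{\rm ch}_{2j-1}(\mathbb{E}),
\eeq
where the $\sigma_j$ are constants and the $B_{2j}$ are the Bernoulli numbers.

Several Hodge classes are known to come from matrix integrals. Okounkov~\cite{O} obtained $\Omega=1$ from the edge of the GUE spectrum. The class $\Lambda(-1)^2\Lambda(1/2)$ appears in the Hodge--GUE correspondence~\cite{DLYZ2} and in the Hodge--BGW correspondence of Yang and Zhang~\cite{YZ}, which is our starting point. The classes $\Lambda(1/a_1)\Lambda(1/a_2)\Lambda(1/a_3)$ with $a_1+a_2+a_3=0$ are computed by large $N$ Chern--Simons theory~\cite{LLZ,MV,OP}. Alexandrov~\cite{A} found Kontsevich-type models for them and studied their products with~$\Theta$. All these results are confined to the {\it Calabi--Yau condition} $a_1+a_2+a_3=0$ and its degenerations. We will remove this condition, for both $\Omega$ and $\Theta\,\Omega$.

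Let us describe the gases. A {\it symbol of index $m\in\{-1,1,3\}$} is a function $p(k)$ which is holomorphic and zero-free in a sector $|\arg k|\leq\theta$ with $0<\theta<\pi/2$, is positive for $k>0$, and satisfies in this sector
\beq\label{symbol}
p(k)=p_0\,k^m\bigl(1+O(k)\bigr)\quad(k\to0),\qquad p(k)=1+O\bigl(e^{-c|k|}\bigr)\quad(k\to\infty)
\eeq
with $p_0,c>0$. It defines the pair potential
\beq\label{K}
K(x)=-\log|x|+J(x),\qquad J(x)=\int_0^\infty\bigl(p(k)-1\bigr)(\cos kx-1)\,\frac{dk}{k}.
\eeq
The function $J$ is holomorphic for $|{\rm Im}\,x|<c$ and is $O(|x|)$ on~$\RR$. The Fourier transform of $-K''$ is $\pi|k|\,p(|k|)$. We consider the probability measure
\beq\label{gas}
\frac1{Z_N}\prod_{1\leq i<j\leq N}e^{-2K(x_i-x_j)}\prod_{i=1}^Ne^{-NV(x_i)}\,dx_i
\eeq
in two settings:
\begin{itemize}
\item the {\it trap}, where $x_i\in\RR$ and $V(x)=t\,(x-L/2)^2$ with $t>0$;
\item the {\it box}, where $x_i\in[0,L]$ and $V=0$.
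\end{itemize}
For $z_1,\dots,z_n>0$, let $C_n(z_1,\dots,z_n)$ be the joint cumulant of the random variables $\sum_ie^{-z_1x_i},\dots,\sum_ie^{-z_nx_i}$. These observables probe the gas near $x=0$.

We attach to $p$ the Hodge class $\Omega_p$ given by~\eqref{Omega} with
\beq\label{sigma}
\sigma_j=\frac{(-1)^j}{\pi}\int_0^\infty k^{2j-2}\log p(k)\,dk,
\eeq
and the two functions
\beq\label{Rbeta}
R(z)=\exp\biggl(-\frac1\pi\int_0^\infty\frac{z\log p(k)}{z^2+k^2}\,dk\biggr),\qquad
\beta(x)=-\frac x\pi\int_0^\infty\log p(k)\cos kx\,dk ,
\eeq
defined for ${\rm Re}\,z>0$ and $x\geq0$.

\begin{theorem}[Main Theorem]\label{main}
Let $p$ be a symbol of index~$m$. For the trap assume $|\beta|\leq3/2$. For the box assume $m\in\{1,3\}$ and $\beta\geq-1/2$. Let $L$ be large. In the trap take $t=t(L)$, where $t(L)$ is the continuous function constructed in Proposition~\ref{equil}; it satisfies
\beq\label{tL}
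t(L)\sim c_m\,p_0\,L^{-m-2},\qquad (c_{-1},c_1,c_3)=(\pi,\,12\pi,\,720\pi).
\eeq
Then the limiting density $\rho$ of the particles has support $[0,L]$, and for fixed $L$ there are asymptotic expansions
\beq\label{Cexp}
C_n\sim\sum_{g\geq0}N^{2-2g-n}\,C_{g,n},\qquad N\to\infty.
\eeq
Define $\e=\e(L)>0$ by $\rho(x)\sim(2x)^{\pm1/2}/(\pi\e)$ as $x\to0^+$, with the upper sign for the trap and the lower sign for the box. For $n\geq1$ and $2g-2+n>0$, as $L\to\infty$, we have in the trap
\beq\label{soft}
\frac{C_{g,n}(z_1,\dots,z_n)}{\e^{2g-2+n}}=\prod_{i=1}^n\sqrt{\frac{z_i}{2\pi}}\,R(z_i)\int_{\Mb_{g,n}}\frac{\Omega_p}{\prod_{i=1}^n(1-z_i\psi_i)}+O(L^{-1}),
\eeq
and in the box
\beq\label{hard}
\frac{C_{g,n}(z_1,\dots,z_n)}{(-\e)^{2g-2+n}}=\prod_{i=1}^n\sqrt{\frac{z_i}{2\pi}}\,R(z_i)\int_{\Mb_{g,n}}\frac{\Theta_{g,n}\,\Omega_p}{\prod_{i=1}^n(1-z_i\psi_i)}+O(L^{-1}).
\eeq
\end{theorem}
\noindent This is proved in Section~\ref{section4}. The limits are taken successively, first $N\to\infty$ and then $L\to\infty$, as in the derivation of the Mari\~no--Vafa formula from Chern--Simons theory. We do not treat a simultaneous limit, nor symbols of even index.

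By~\eqref{soft}, the limiting stable cumulants of $\sum_i\sum_aT_ae^{-z_ax_i}$ are the Taylor coefficients of the Hodge free energy in the times $t_d=\sum_a\sqrt{z_a/2\pi}\,R(z_a)\,z_a^d\,T_a$. They are therefore governed by the Hodge hierarchy of~\cite{DLYZ1}.

The main examples are given by nonzero real numbers $a_1,\dots,a_r$, with
\beq\label{pa}
p(k)=\prod_{i=1}^r\bigl(1-e^{-2\pi|a_i|k}\bigr)^{\sgn a_i},\qquad m=\sum_{i=1}^r\sgn a_i.
\eeq
Expanding $\log p$ in exponentials and integrating term by term gives
\[
\sigma_j=\frac{B_{2j}}{2j(2j-1)}\sum_ia_i^{1-2j},\qquad \beta(x)=\sum_i\Bigl(\frac12\coth\frac{x}{2a_i}-\frac{a_i}x\Bigr).
\]
Thus $\Omega_p=\Lambda(1/a_1)\cdots\Lambda(1/a_r)$. The function $\frac12\coth\frac x2-\frac1x$ is odd and increases from $-1/2$ to $1/2$, so the hypotheses on $\beta$ are immediate in the following two cases.

\begin{cor}\label{corall}
Formulas~\eqref{soft} and~\eqref{hard} hold for the symbol~\eqref{pa} and the class $\Lambda(1/a_1)\cdots\Lambda(1/a_r)$ if either
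\begin{itemize}
\item[(a)] $r=3$ and at least two of the $a_i$ are positive, or
\item[(b)] $r$ is odd and $0<a_1<-a_2<a_3<-a_4<\dots<a_r$.
\end{itemize}
\end{cor}

Up to a common change of sign, which only changes the sign of the terms of odd degree, case~(a) contains every cubic Hodge class with nonzero real parameters. Case~(b) is an open subset of $\RR^r$, and the integrals are polynomials in the $1/a_i$. Hence these gases determine all Hodge integrals and all $\Theta$-Hodge integrals.

Some of the gases~\eqref{pa} are familiar. For $a=(-1,-1,2)$ we have $e^{-2K}\propto\sinh^2(x/2)$, which is a one-matrix model in the variables~$e^{x_i}$. The trap then gives $\Lambda(-1)^2\Lambda(1/2)$, the class of~\cite{DLYZ2,YZ}. For $r=1$ and $2\pi a_1=1$ we have $e^{-2K}=x^2/(x^2+1)$. The trap is then Hoppe's two-matrix model with action $N\,{\rm tr}\,(tX^2+Y^2-[X,Y]^2)$, see~\cite{KKN}, and it gives linear Hodge integrals. Three positive parameters give the integrand of Moore, Nekrasov and Shatashvili~\cite{MNS} for ten-dimensional super Yang--Mills theory reduced to a point.

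As an application we compute the free energy of the trap at strong coupling, that is, for $t\to0$. The partition function does not depend on the centre of~$V$, and we write
\[
-t\,\frac{\p\log Z_N}{\p t}=N\,{\bf E}\sum_iV(x_i)\sim\sum_{g\geq0}N^{2-2g}\,\cU_g .
\]

\begin{prop}\label{free}
For the trap, under the hypotheses of Theorem~\ref{main}, we have for $g\geq2$
\beq\label{Ug}
\cU_g=\frac{m+3}{m+2}\,(2g-2)\,\e^{2g-2}\biggl(\int_{\Mb_g}\Omega_p+o(1)\biggr),\qquad L\to\infty.
\eeq
\end{prop}

\begin{cor}\label{ikkt}
For the integral
\beq\label{ikktint}
Z_N=\int_{\RR^N}\prod_{i<j}\frac{x_{ij}^2\,(x_{ij}^2+4)^3}{(x_{ij}^2+1)^3\,(x_{ij}^2+9)}\prod_ie^{-Ntx_i^2}\,dx_i,\qquad x_{ij}=x_i-x_j,
\eeq
and every $g\geq2$, we have
\[
\cU_g\sim\frac{12}{5}\,\frac{|B_{2g}B_{2g-2}|}{g\,(2g-2)!}\,\biggl(\frac{\pi}{30}\Bigl(\frac{720\pi}{t}\Bigr)^{3/5}\biggr)^{2g-2},\qquad t\to0.
\]
\end{cor}
\noindent Up to normalization, \eqref{ikktint} is the contribution of the trivial vacuum to the polarized IKKT model, as computed by localization in~\cite[(1.6)--(1.7)]{KMPVZ}.

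Our proof rests on the following earlier work. The existence of $1/N$ expansions for regular log-gases is due to Borot, Guionnet and Kozlowski~\cite{BGK}, and topological recursion for them is due to Borot, Eynard and Orantin~\cite{BEO}. The passage from topological recursion to intersection numbers was found in~\cite{CN,DOSS,E}; see~\cite{GGM} for its use in one-matrix models. Wiener--Hopf methods have been applied to the planar limit of such gases in~\cite{BGK2,VZ,Edges}. For a general interaction the spectral curve is not known explicitly, and its regularity is a hypothesis in~\cite{BEO,BGK}. What we add is a proof of this regularity for all large~$L$, and the identification of the limiting local data with those in Mumford's formula for~$\Omega_p$.

Section~\ref{section2} collects the quoted results. The equilibrium measure is constructed in Section~\ref{section3}. Section~\ref{section4} contains the proof of Theorem~\ref{main}, and Section~\ref{section5} the proofs of Proposition~\ref{free} and Corollary~\ref{ikkt}.

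\section{Review on Hodge classes, topological recursion and log-gases}\label{section2}

\subsection{Hodge classes and the $\Theta$-class}
Put $\sR(\psi)=\exp\sum_j\sigma_j\psi^{2j-1}$, so that $\sR(-\psi)=\sR(\psi)^{-1}$. Mumford's formula~\cite{Mum} (see~\cite{FP,PPZ}) expresses the class~\eqref{Omega} as a sum over stable graphs:
\beq\label{mumford}
\Omega=\sum_\Gamma\frac{{\rm gl}_{\Gamma*}}{|{\rm Aut}\,\Gamma|}\Biggl[\prod_{\rm vertices}\sum_{k\geq0}\frac{\pi_{k*}}{k!}\prod_{l=1}^kT(\psi_{\bullet l})\prod_{\rm edges}\frac{1-\sR(-\psi)\sR(-\psi')}{\psi+\psi'}\prod_{\rm legs}\sR(-\psi_i)\Biggr].
\eeq
Here $T(\psi)=\psi(1-\sR(-\psi))$, ${\rm gl}_\Gamma$ is the gluing map, and $\pi_k$ forgets $k$ extra points with cotangent classes~$\psi_{\bullet l}$.

The class $\Theta_{g,n}$ pulls back under ${\rm gl}_\Gamma$ to the product of the $\Theta$-classes of the vertices, and it satisfies~\cite{N}
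\beq\label{thetapull}
\Theta_{g,n+k}=\psi_{\bullet1}\cdots\psi_{\bullet k}\;\pi_k^*\Theta_{g,n}.
\eeq
Its descendant partition function is the BGW tau-function~\cite{CGG}.

\subsection{Topological recursion}\label{sectr}
Let $\Sigma$ be a Riemann surface with finitely many marked points~$\alpha$, each with a local coordinate $\zeta$ and the local involution $\iota:\zeta\mapsto-\zeta$. For $d\in\mathbb{Z}$ put
\[
\theta_d=(2d+1)!!\,\frac{d\zeta}{\zeta^{2d+2}},\qquad (2d+1)!!:=\frac{2^{d+1}\,\Gamma(d+3/2)}{\sqrt\pi}.
\]
If the odd part $\omega^{\rm odd}=\frac12(\omega-\iota^*\omega)$ of a meromorphic form equals $\sum_dc_d\theta_d$ at $\alpha$, we write
\[
\ell_\alpha\omega=\sum_dc_dz^d\in\mathbb{C}((z^{-1})).
\]

Let $\omega_{0,2}$ be a symmetric bidifferential whose only singularity is a double pole on the diagonal with leading coefficient~$1$. The form
\[
\vartheta^\alpha_d=\Res_{\zeta=0}\,\theta_d(\zeta)\int_\alpha^\zeta\omega_{0,2}
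\]
has a single pole, at $\alpha$, with principal part $\theta_d$. Define numbers $b^{\alpha\alpha'}_{dd'}$, $d,d'\geq0$, by
\beq\label{defb}
\ell_{\alpha'}\vartheta^\alpha_d=\delta_{\alpha\alpha'}z^d+\sum_{d'\geq0}(-1)^{d'}\,b^{\alpha\alpha'}_{dd'}\,z^{-d'-1}.
\eeq
Equivalently, $b^{\alpha\alpha'}_{dd'}$ is $(2d-1)!!\,(2d'-1)!!$ times the coefficient of $\zeta^{2d}\zeta'^{2d'}d\zeta\,d\zeta'$ in the regular part of~$\omega_{0,2}$. Given a form $\omega_{0,1}$, topological recursion defines, for $2g-2+n>0$,
\beq\label{TR}
\omega_{g,n}(\cdot,I)=\sum_\alpha\Res_{\zeta=0}\frac{\int_\alpha^\zeta\omega_{0,2}}{2\,\omega_{0,1}^{\rm odd}(\zeta)}\Bigl[\omega_{g-1,n+1}(\zeta,-\zeta,I)+{\sum}'\omega_{g_1}(\zeta,I_1)\,\omega_{g_2}(-\zeta,I_2)\Bigr].
\eeq
The primed sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, omitting the terms which contain~$\omega_{0,1}$.

Suppose that at every $\alpha$ we have $\ell_\alpha\omega_{0,1}=\e^{-1}z^{-2}U(1/z)$, where $U$ is a power series with $U(0)=1$. Then by~\cite{E} and~\cite[Theorem~3.7]{DOSS},
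\beq\label{graph}
\omega_{g,n}=\e^{2g-2+n}\sum_\Gamma\frac1{|{\rm Aut}\,\Gamma|}\prod_v\Biggl(\sum_{k\geq0}\frac1{k!}\int_{\Mb_{g_v,n_v+k}}\prod_{h\in v}\psi_h^{d_h}\prod_{l=1}^kT(\psi_{\bullet l})\Biggr)\prod_{\rm edges}b^{\alpha\alpha'}_{dd'}\prod_{\rm legs}\vartheta^\alpha_d
\eeq
with $T(\psi)=\psi(1-U(-\psi))$. The sum is over stable graphs with a label $\alpha$ at each vertex and a label $d\geq0$ at each half-edge.

Suppose instead that $\ell_\alpha\omega_{0,1}=\e^{-1}z^{-1}U(1/z)$ at every~$\alpha$. By~\cite[Theorem~1 and Section~4]{CN} and~\cite{CGG}, formula~\eqref{graph} then holds with $\e$ replaced by $-\e$, with $T(\psi)=1-U(-\psi)$, and with $\Theta_{g_v,n_v+k}$ inserted in each integral. In both cases only finitely many terms are nonzero. As a check on the signs, for $U=1$ and $b=0$ the recursion~\eqref{TR} gives $\omega_{1,1}$ the principal parts $\e\,\theta_1/24$ and $-\e\,\theta_0/8$, respectively.

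\subsection{The $1/N$ expansion}\label{secbgk}
We use the following results of~\cite{BGK}, for two-body interactions, Dyson index~$2$ and one cut. Consider~\eqref{gas} on a compact interval or on~$\RR$, with $J$ and $V$ real analytic. On $\RR$ assume the confinement condition of~\cite[Hypothesis~2.1]{BGK}, which holds for us because $J=O(|x|)$ and $V$ is quadratic. Assume also:
\begin{itemize}
\item[(H1)] the form $\iint K(x-y)\,d\nu(x)\,d\nu(y)$ is positive definite on signed measures of mass zero;
\item[(H2)] the probability measure minimizing $\iint K(x-y)\,d\mu\,d\mu+\int V d\mu$ has support $[0,L]$ and density $\rho=(x(L-x))^{\pm1/2}h(x)$, with $h$ analytic and positive on $[0,L]$; the sign is minus if $0$ and $L$ are the ends of the domain, and plus if they are interior points;
\item[(H3)] at points of the domain outside $[0,L]$, the function $2K*\rho+V$ is strictly larger than its constant value on $[0,L]$.
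\end{itemize}
Then, with probability $1-O(e^{-c'N})$, all particles lie in any given neighbourhood of $[0,L]$. Moreover, in the model restricted to a compact neighbourhood, the $n$th cumulants of the resolvent have full asymptotic expansions in $1/N$ starting at order $N^{2-n}$, locally uniformly off that neighbourhood.

For a symbol $p$, the form in (H1) equals $\int_0^\infty p(k)\,|\int e^{ikx}d\nu|^2\,dk/k$. So (H1) holds, and a probability density satisfying the Euler--Lagrange conditions is the unique minimizer. We prove (H2) and (H3) in the next section.

\section{The equilibrium measure on a long interval}\label{section3}

Write $m=2s+1$, so that $s\in\{-1,0,1\}$. For a distribution $f$ we put
\[
\hat f(z)=\int f(x)\,e^{-zx}dx,\qquad\check f(x)=f(-x),\qquad f^\dagger(x)=f(L-x).
\]
Note that $(f*g)^\dagger=\check f*g^\dagger$. Half-integer powers of $x_+$ are understood as finite parts.

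\subsection{The Wiener--Hopf factor}
Put $X(z)=z^{m/2}R(z)$ and $X_0=p_0^{-1/2}$. For $j\in\mathbb{Z}$, let $\chi_j$ and $\eta_j$ be the distributions on $[0,\infty)$ with Laplace transforms $z^{-j}X(z)$ and $z^{-j}/X(z)$. We abbreviate $\chi=\chi_0$ and $\eta=\eta_0$.

\begin{lemma}\label{WH}
\begin{itemize}
\item[(i)] The convolutions $G=\eta*\check\eta$ and $Q=\chi*\check\eta$ exist, and
\beq\label{KG}
K''=(-1)^s\pi\,G^{(2s+2)}.
\eeq
The restrictions of $\chi$, $\eta$, $Q$ to $x>0$ extend holomorphically to $|\arg x|\leq\theta/4$, and they are $O(|x|^{-3/2})$ there for $|x|\geq1$.
\item[(ii)] For $j\geq1$ and $x\to\infty$ we have $\chi_j\sim X_0\,x^{j-1}/(j-1)!$ and $\eta_j\sim X_0^{-1}x^{j-1}/(j-1)!$.
\item[(iii)] The distribution $\chi_j$ is $x_+^{j-m/2-1}$ times a function holomorphic in $|{\rm Im}\,x|<c$. The termwise Laplace transform of its expansion at $0$ is $z^{m/2-j}\sR(1/z)$.
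\item[(iv)] On $(0,\infty)$ we have $\chi_{s+1}>0$ if $\beta\geq-1/2$, $\chi_{s+2}>0$ if $\beta\geq-3/2$, and $\eta_{1-s}>0$ if $\beta\leq3/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Rotating the ray of integration in~\eqref{Rbeta} continues $\log R$ to the sector $|\arg z|\leq(\pi+\theta)/2$, and shows that $R(z)\sim\sR(1/z)$ at infinity there. Write $p=(k^2/(1+k^2))^{m/2}\,\tilde p$. The first factor contributes $(1+1/z)^{m/2}$ to~$R$. Since $\log(\tilde p/p_0)=O(|k|^{1/2})$ throughout $|\arg k|\leq\theta$, we get
\beq\label{Xzero}
X(z)=X_0+O(|z|^{1/2}),\qquad z\to0.
\eeq
By the Poisson formula $|R(ik)|^2=1/p(|k|)$, so $X(ik)X(-ik)=|k|^m/p(|k|)$.

Let $F$ be one of $X(z)$, $1/X(z)$, $X(z)/X(-z)$. For $x>0$, its inverse Laplace transform is $\frac1{2\pi i}\int(F(z)-F(0))\,e^{zx}dz$, where the contour may be moved from the imaginary axis to the rays $\arg z=\pm(\pi+\theta)/2$. As $F$ has polynomial growth, \eqref{Xzero} gives the continuation and the bound in~(i). In particular $\chi$ and $\eta$ are sums of a compactly supported distribution and an integrable function. Thus they lie in the convolution algebra of finite sums of derivatives of integrable functions. Comparing Fourier transforms gives~\eqref{KG}. The total masses of $\chi$ and $\eta$ are $X_0^{\pm1}$, which gives~(ii).

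The function $b(x)=\beta(x)/x$ is bounded on $\RR$ and holomorphic in $|{\rm Im}\,x|<c$, and $\log R$ is the Laplace transform of its restriction to $[0,\infty)$. So $R^{\pm1}$ is the Laplace transform of $\delta+\sum_{n\geq1}(\pm b)^{*n}/n!$, and this series converges in the same strip. Together with Watson's lemma this gives~(iii).

Finally, let $\hat\varphi=z^{-\kappa}R^{\pm1}$ with $\kappa>0$. Then $\varphi\sim x^{\kappa-1}/\Gamma(\kappa)$ at~$0$, and differentiating $\hat\varphi$ gives
\[
x\,\varphi(x)=\int_0^x\bigl(\kappa\pm\beta(y)\bigr)\,\varphi(x-y)\,dy.
\]
If $\kappa\pm\beta\geq0$, this identity shows that $\varphi$ has no first zero, since $\beta(0)=0$. The three functions in~(iv) have transforms $z^{-1/2}R$, $z^{-3/2}R$ and $z^{-3/2}R^{-1}$.
\end{proof}

\subsection{Solutions supported on $[0,L]$}
We join two half-line solutions by an integral equation of Marchenko type. Let $\mathcal N$ be the set of complex numbers at distance at most $1$ from $[0,2L/3]$.

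\begin{lemma}\label{march}
For large $L$ there are real distributions $e^\pm$ supported on $[0,L]$, with $(e^\pm)^\dagger=\pm e^\pm$, such that on $(-\infty,L)$
\beq\label{epm}
e^\pm=\chi*(\delta+w_\pm),\qquad G*e^\pm=\check\eta*(\delta+\check q_\pm).
\eeq
Here $q_\pm$ and $w_\pm$ vanish for $x<0$, and $\|q_\pm\|_{L^1}=O(L^{-1/2})$. On $(0,2L/3]$, the function $w_\pm$ is the restriction of a function which is holomorphic and $O(L^{-3/2})$ on~$\mathcal N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{WH}(i), the integral operator in the equation
\beq\label{mar}
\pm q(x)+Q(L+x)+\int_0^\infty Q(L+x+y)\,q(y)\,dy=0,\qquad x>0,
\eeq
has norm $O(L^{-1/2})$ on $L^1(0,\infty)$. Hence~\eqref{mar} has a unique solution $q=q_\pm$. Its norm is $O(L^{-1/2})$, and it depends continuously on~$L$. Put
\[
\phi=\delta+\check q,\qquad e=e^\pm=\chi*\phi\pm(\chi*\phi)^\dagger.
\]
Then $\check\eta*e=Q*\phi\pm\phi^\dagger$, and~\eqref{mar} says that this vanishes on $(L,\infty)$. Convolving with $\check\chi$ shows that $e$ vanishes there. By symmetry, $e$ is supported on $[0,L]$.

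Next, $\eta*e=\phi\pm(Q*\phi)^\dagger$ is supported on $[0,\infty)$. On $(-\infty,L)$ it therefore equals $\delta+w_\pm$, where
\[
w_\pm(x)=\pm\Bigl(Q(L-x)+\int_0^\infty Q(L-x+y)\,q(y)\,dy\Bigr),\qquad0<x<L.
\]
This gives the first identity in~\eqref{epm} and, by Lemma~\ref{WH}(i), the bound on~$w_\pm$. Lastly, $G*e=\check\eta*\phi\pm(\check\eta*\phi)^\dagger$, and the second term is supported on $[L,\infty)$.
\end{proof}

We now define $\dagger$-invariant distributions $f_{-1},f_0,f_1,f_2$ supported on $[0,L]$ by
\beq\label{deff}
f_{-1}=e^+,\qquad f_0'=e^-,\qquad f_{j+1}''=f_{j-1}-\gamma_jf_j\quad(j=0,1),
\eeq
where $M_j=\int f_j$ and $\gamma_j=M_{j-1}/M_j$. The primitives have compact support because $e^-$ is $\dagger$-odd, and $f_{j-1}-\gamma_jf_j$ is $\dagger$-even of mass zero. The next lemma shows in particular that $M_j\neq0$.

\begin{lemma}\label{fj}
On $(-\infty,L)$ we have $f_j=\chi_{j+1}*(\delta+w_j)$, where $w_j$ vanishes for $x<0$ and is given on $(0,2L/3]$ by a function holomorphic and $O(L^{-1})$ on~$\mathcal N$. As $L\to\infty$,
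\beq\label{wj}
L\,w_j(0)\to-j(j+1),\qquad w_j^{(l)}(0)=O(L^{-3/2})\quad(l\geq1),
\eeq
\beq\label{Mj}
(M_{-1},M_0,M_1,M_2)\sim X_0\,\bigl(2,\,L,\,L^2/6,\,L^3/60\bigr),\qquad L\gamma_j\to4j+2\quad(j\geq0).
\eeq
For $j\geq0$, locally uniformly in $0<\tau<1$,
\beq\label{macro}
L^{-j}f_j(L\tau)\to X_0\,\tau^j(1-\tau)^j/j!.
\eeq
\end{lemma}

\begin{proof}
The representation follows from~\eqref{epm} and~\eqref{deff}, with
\beq\label{wrec}
w_{-1}=w_+,\qquad w_0=w_-,\qquad w_{j+1}(x)=w_{j-1}(x)-\gamma_j\Bigl(1+\int_0^xw_j\Bigr).
\eeq
Suppose that $w_j=O(L^{-1})$ on $\mathcal N$, and that $Lw_j(L\tau)\to\bar w_j(\tau)$ uniformly on $[0,2/3]$. By Lemma~\ref{WH}(ii), for $l\geq1$ and locally uniformly in $0<\tau<2/3$,
\[
L^{1-l}\bigl[\chi_l*(\delta+w_j)\bigr](L\tau)\to\frac{X_0}{(l-1)!}\Bigl(\tau^{l-1}+\int_0^\tau(\tau-y)^{l-1}\,\bar w_j(y)\,dy\Bigr).
\]
Indeed, by Cauchy's estimates for $w_j$, the singularity of $\chi_l$ at $0$ contributes only $O(L^{-1})$ to the convolution. Taking $l=j+1$ gives the limit of~$f_j$ for $j\geq0$. Taking $l=j+2$ and $\tau=1/2$ gives the asymptotics of $M_j/2$, by symmetry.

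We start from $\bar w_{-1}=\bar w_0=0$ and alternate this computation with~\eqref{wrec}. It gives in turn $L\gamma_0\to2$, $\bar w_1=-2$, $L\gamma_1\to6$ and $\bar w_2=-6+12\tau$, together with~\eqref{Mj} and~\eqref{macro}. Finally, \eqref{wrec} shows that $w_j(x)-w_j(0)=O(L^{-3/2})$ for $|x|\leq1$, which completes~\eqref{wj}.
\end{proof}

By Lemma~\ref{WH}(iii) and symmetry, $f_j$ is $(x(L-x))_+^{j-m/2}$ times a function analytic on $[0,L]$, and $f_j\sim x^{j-m/2}/\Gamma(j+1-m/2)$ at~$0$.

\begin{prop}\label{equil}
For large $L$, the function $K*f_s$ is constant on $(0,L)$, and so is $2K*f_{s+1}/M_{s+1}+t\,(x-L/2)^2$ for a unique number $t=t(L)$. Under the hypotheses of Theorem~\ref{main}, conditions {\rm (H2)} and {\rm (H3)} hold with
\beq\label{rhoeps}
\rho=f_j/M_j,\qquad\e=M_j/\sqrt{2\pi},
\eeq
where $j=s+1$ for the trap and $j=s$ for the box. In the trap, $t(L)$ is continuous and
\beq\label{tM}
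t(L)\sim\frac{2\pi}{M_sM_{s+1}}.
\eeq
\end{prop}

\begin{proof}
Put $v_l^\pm=\eta_l*(\delta+q_\pm)$. By~\eqref{epm} and~\eqref{deff}, on $(-\infty,L)$ we have
\[
G*f_j=P_j+(-1)^{j+1}\,\check h_j.
\]
Here $P_j$ is a polynomial of degree at most $2j$, with $P_{-1}=0$. The $h_j$ are supported on $[0,\infty)$ and are determined by $h_{-1}=v_0^+$, $h_0=v_1^-$ and $h_{j+1}''=h_{j-1}+\gamma_jh_j$.

Now apply~\eqref{KG}. On $(0,L)$ we get $(K*f_s)''=0$, so $K*f_s$ is constant there by symmetry. In the same way,
\beq\label{EL}
\frac{2\,K*f_{s+1}}{M_{s+1}}+t\,(x-L/2)^2={\rm const}+\frac{2\pi}{M_{s+1}}\,\check H\qquad\text{on }(-\infty,L)
\eeq
for some $t$, where for $s=-1,0,1$, respectively,
\[
H=v_3^-,\qquad H=v_2^++\gamma_0v_3^-,\qquad H=v_1^-+\gamma_1v_2^++\gamma_0\gamma_1v_3^-.
\]

Next we show that $f_j>0$ on $(0,L)$, for $j$ as in the statement; note that $j\geq0$. By Lemma~\ref{WH}, the function $\chi_{j+1}$ is positive and locally integrable, and it behaves like a power of $x$ at $0$ and at~$\infty$. Hence $\chi_{j+2}(x)\leq Cx\,\chi_{j+1}(x)$ for all $x>0$. It follows that
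\[
f_j(x)\geq\chi_{j+1}(x)\,(1-C'x/L),\qquad0<x\leq L/2,
\]
with $C'$ independent of~$L$. This is positive for $x<L/C'$. On the rest of $(0,L/2]$ positivity follows from~\eqref{macro}, and on the other half of the interval from symmetry. This settles the case of the box.

For the trap, Lemma~\ref{WH}(iv) shows that $\eta_l$ is positive and increasing for $l\geq2-s$. So $v_l^\pm\geq(1-\|q_\pm\|_{L^1})\,\eta_l>0$ for these $l$, and therefore $H>0$ on $(0,\infty)$. By~\eqref{EL} and symmetry, this is (H3). Let $x\to-\infty$ in~\eqref{EL} and compare the coefficients of~$x^2$. Since $K=O(|x|)$ at infinity, Lemma~\ref{WH}(ii) gives
\[
t=\frac{\pi M_{-1}\,\bigl(1+\int q_-\bigr)}{X_0\,M_sM_{s+1}}.
\]
This is positive and continuous in $L$, and it satisfies~\eqref{tM}. So $\rho$ satisfies the Euler--Lagrange conditions for a confining potential, and (H2) follows. In both cases the formula for $\e$ comes from the leading term of $f_j$ at~$0$.
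\end{proof}

Formula~\eqref{tL} follows from~\eqref{Mj} and~\eqref{tM}.

\section{Proof of the Main Theorem}\label{section4}

We first fix a large $L$ and prove that the $1/N$ expansion obeys~\eqref{TR}. This step follows~\cite{BEO}; we include it in order to treat soft and hard edges together and to fix the signs. Afterwards we let $L\to\infty$.

\subsection{Loop equations}
Let $W_n(u_1,\dots,u_n)$ be the cumulants of $\sum_i1/(u+x_i)$, the resolvent of the reflected particles~$-x_i$. These accumulate on $\Delta=[-L,0]$. We restrict them to a compact interval~$A$, equal to $\Delta$ for the box and slightly larger for the trap. By Section~\ref{secbgk} and Proposition~\ref{equil},
\[
W_n\sim\sum_{g\in\frac12\mathbb{Z}_{\geq0}}N^{2-2g-n}\,W_{g,n}.
\]
The coefficients do not depend on $A$, so they are holomorphic off~$\Delta$. Except for $W_{0,1}$, they are $O(u^{-2})$ at infinity in each variable, because the number of particles is fixed.

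In the trap, the restriction to $A$ does not change the expansion of the cumulants of exponential or polynomial linear statistics. Indeed, $\log Z_N=O(N^2)$ for both $t$ and $t/2$, so ${\bf E}\exp(\frac N2\sum V(x_i))\leq e^{CN^2}$. Jensen's inequality gives ${\bf E}\exp(\frac1{2\sqrt N}\sum V(x_i))\leq e^{C\sqrt N}$. Hence ${\bf E}\,e^{z\max|x_i|}\leq e^{C_z\sqrt N}$ for every $z>0$. By the Cauchy--Schwarz inequality, an event of probability $O(e^{-c'N})$ is then negligible.

Let $\Sigma$ be the open subset of the Riemann surface of $\sqrt{u(u+L)}$ consisting of the first sheet and a thin neighbourhood of the cut. Near the cut, let $\iota$ exchange the sheets. Label the branch points $u=0$ and $u=-L$ by $\alpha=0$ and $\alpha=1$. Their local coordinates are given by $u=\zeta^2/2$ and $u=-L-\zeta^2/2$, with ${\rm Re}\,\zeta>0$ on the first sheet. Put
\[
\cO W(u)=2\oint_\Delta J'(u-u')\,W(u')\,\frac{du'}{2\pi i},
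\]
which is holomorphic near~$\Delta$.

Consider a distribution $\nu=(x(L-x))_+^{l-1/2}h(x)$, with $l\in\mathbb{Z}$ and $h$ analytic on $[0,L]$. We identify it with the form $W_\nu\,du$, where $W_\nu(u)=\langle\nu,(u+x)^{-1}\rangle$. The function $W_\nu$ continues meromorphically to $\Sigma$, and its even part is holomorphic near~$\Delta$. A term $x^{\kappa-1}/\Gamma(\kappa)$ in the expansion of $\nu$ at $0$ contributes $\Gamma(1-\kappa)\,u^{\kappa-1}$ to the odd part. This gives the rule
\beq\label{dict}
\sqrt{z/2\pi}\;\ell_0\nu=\text{termwise Laplace transform of $\nu$ at }0,\qquad\ell_1\nu=\ell_0\nu^\dagger.
\eeq

Let $\cV$ be the space of those $\nu$ which have mass zero and for which $K*\nu$ is constant on $(0,L)$. It is stable under $\p_x$ and~$\dagger$. By the Plemelj formulas, $\cV$ is also the space of meromorphic forms $W\,du$ on $\Sigma$ which have poles only at the branch points and satisfy $W+\iota^*W=\cO W$. If such a form has no poles, then $\nu$ is an integrable density of zero energy, so it vanishes by (H1). Thus {\it an element of $\cV$ is determined by its principal parts}.

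\begin{prop}\label{proptr}
We have $W_{g,n}=0$ for $g\notin\mathbb{Z}$. The forms
\[
\omega_{g,n}=\Bigl(W_{g,n}+\frac{\delta_{g,0}\,\delta_{n,2}}{(u_1-u_2)^2}\Bigr)\,du_1\cdots du_n
\]
continue to $\Sigma^n$ and satisfy~\eqref{TR}. For $2g-2+n>0$ they belong to $\cV^{\otimes n}$.
\end{prop}

\begin{proof}
Let $\varpi$ be the monic quadratic polynomial vanishing at the ends of~$A$. We write $\equiv$ for equality modulo functions $h(u)/\varpi(u)$ with $h$ holomorphic near $\Delta$; the other variables $I=(u_2,\dots,u_n)$ are kept away from~$A$. Integrate by parts along the vector field $\varpi(x)\,(u-x)^{-1}\p_x$, acting on all the reflected particles. This gives the Schwinger--Dyson equations
\begin{multline}\label{SD}
(1-\cO_2)W_{n+1}(u,u,I)+\sum_{I_1\sqcup I_2=I}W(u,I_1)\,(1-\cO)W(u,I_2)\\
-N\,\check V'(u)\,W_n(u,I)+\sum_{i=2}^n\frac{W_{n-1}(u,I\setminus u_i)}{(u-u_i)^2}\equiv0.
\end{multline}
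Here $\cO_2$ acts on the second variable before restriction to the diagonal. The omitted terms are contour integrals of correlators against holomorphic kernels, so~\eqref{SD} holds order by order in~$1/N$.

By Proposition~\ref{equil}, the function
\[
y=W_{0,1}-\tfrac12\bigl(\cO W_{0,1}+\check V'\bigr)
\]
is the odd part of $W_{0,1}$. It equals $(u(u+L))^{\pm1/2}$ times a holomorphic function without zeros on~$\Delta$. Consequently, in both the trap and the box, $yF\equiv0$ implies that $F\,du$ is an odd form holomorphic near the cut.

For $(g,n)=(0,2)$, equation~\eqref{SD} reads $y\,\bigl(2W_{0,2}-\cO_1W_{0,2}+(u_1-u_2)^{-2}\bigr)\equiv0$. So $W_{0,2}\,du_1$ is regular at the branch points, and
\beq\label{lin02}
W_{0,2}+\iota_1^*W_{0,2}=\cO_1W_{0,2}-(u_1-u_2)^{-2}.
\eeq
For $h$ holomorphic near $\Delta$, the unique holomorphic form $F\,du$ on $\Sigma$ with $F+\iota^*F=h$ is given by
\[
F=\cS h:=\frac1{2\sqrt{u(u+L)}}\oint_\Delta\frac{\sqrt{u'(u'+L)}\;h(u')}{u-u'}\,\frac{du'}{2\pi i}.
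\]
Let $\omega^\circ_{0,2}$ be the standard bidifferential of the rational curve $\sqrt{u(u+L)}$; it solves~\eqref{lin02} when $J=0$. Using~\eqref{lin02} in the first variable and then in the second, we get
\[
\frac{\omega_{0,2}-\omega^\circ_{0,2}}{du_1\,du_2}=\cS_1\cO_1W_{0,2}=\cS_1\cS_2\bigl(\cO_1\cO_2W_{0,2}+2J''(u_1-u_2)\bigr).
\]
The last bracket is holomorphic near $\Delta^2$, so $\omega_{0,2}-\omega^\circ_{0,2}$ is holomorphic on~$\Sigma^2$. Thus $\omega_{0,2}$ is as in Section~\ref{sectr}. The residue defining $\vartheta^\alpha_d$ annihilates the even form $du_2/(u_1-u_2)^2$. Hence~\eqref{lin02} gives $\vartheta^\alpha_d\in\cV$.

For the remaining $(g,n)$ we use induction on $2g+n$. Equation~\eqref{SD} becomes
\beq\label{quad}
2y\,\bigl(W_{g,n}-\tfrac12\cO W_{g,n}\bigr)\equiv\cE_{g,n},
\eeq
where $\cE_{g,n}\,du^2\,du_2\cdots du_n$ is the square bracket in~\eqref{TR}. To see this, use the induction hypothesis to replace $\cO-1$ by $\iota^*$ on the lower stable correlators, and use~\eqref{lin02} to absorb the last sum in~\eqref{SD}.

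The function $\cE_{g,n}$ is $\iota$-invariant, so it is meromorphic in $u$ near $\Delta$, with poles only at the ends. By~\eqref{quad}, the form $W_{g,n}\,du$ belongs to $\cV$ and has the same principal parts as $\cE_{g,n}\,du/2y$. The right-hand side of~\eqref{TR} is a combination of the $\vartheta^\alpha_d$ with the same principal parts. Hence~\eqref{TR} holds. The orders of the poles are bounded independently of $I$, so $\omega_{g,n}\in\cV^{\otimes n}$ by symmetry. If $g\notin\mathbb{Z}$, every term of $\cE_{g,n}$ contains a lower correlator of non-integer genus, and so $W_{g,n}=0$.
\end{proof}

\subsection{The limit $L\to\infty$}
By Proposition~\ref{equil}, the distributions $f_s'$ and $f_{s+1}''$ lie in~$\cV$. Translation invariance of the interaction now supplies a whole basis of $\cV$, namely
\beq\label{xi}
\xi^0_d=\frac{\p_x^d\,(f''_{s+1}+f'_s)}{2\sqrt{2\pi}},\qquad
\xi^1_d=(\xi^0_d)^\dagger=\frac{(-\p_x)^d\,(f''_{s+1}-f'_s)}{2\sqrt{2\pi}},\qquad d\geq0.
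\eeq
From now on, estimates of formal series are meant coefficientwise.

\begin{lemma}\label{limit}
The $\xi^\alpha_d$ form a basis of~$\cV$. The data of Section~\ref{sectr} satisfy
\begin{gather}
U(\psi)=\sR(\psi)+O(L^{-1}),\label{limU}\\
\sum_{d}\psi^d\,\vartheta^\alpha_d=\sR(-\psi)\sum_d\psi^d\,\xi^\alpha_d+O(L^{-1}),\label{limleg}\\
\sum_{d,d'}b^{\alpha\alpha'}_{dd'}\,\psi^d\psi'^{d'}=\delta_{\alpha\alpha'}\,\frac{1-\sR(-\psi)\sR(-\psi')}{\psi+\psi'}+O(L^{-1}),\label{limedge}
\end{gather}
where the error in~\eqref{limleg} refers to coefficients in this basis. For fixed $z>0$,
\beq\label{limlap}
\hat\xi^\alpha_d(z)=\delta_{\alpha0}\,z^d\sqrt{z/2\pi}\,R(z)+O(L^{-1}).
\eeq
\end{lemma}

\begin{proof}
Lemmas~\ref{WH}(iii) and~\ref{fj}, together with~\eqref{dict}, give
\beq\label{ellf}
\ell_\alpha f_j=\sqrt{2\pi}\,z^{s-j-1}\,\sR(1/z)\Bigl(1+\sum_{l\geq0}w_j^{(l)}(0)\,z^{-l-1}\Bigr).
\eeq
By~\eqref{rhoeps} and~\eqref{wj}, the series $\ell_\alpha\omega_{0,1}$ therefore has the form required in Section~\ref{sectr}, with the same $\e$ as in Theorem~\ref{main} and with $U$ satisfying~\eqref{limU}. We also obtain
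\[
\ell_{\alpha'}\xi^\alpha_d=z^d\,\sR(1/z)\,\bigl(\delta_{\alpha\alpha'}+O(L^{-1})\bigr),
\]
where the error contains only negative powers of~$z$. So the matrix of principal parts of the $\xi^\alpha_d$ is unitriangular, and they form a basis. Inverting this matrix gives~\eqref{limleg}.

Apply $\ell_{\alpha'}$ to~\eqref{limleg} and compare with~\eqref{defb}. We find
\[
\sum_{d,d'}(-1)^{d'}\,b^{\alpha\alpha'}_{dd'}\,\psi^dz^{-d'-1}=\delta_{\alpha\alpha'}\,\frac{\sR(-\psi)\sR(1/z)-1}{1-z\psi}+O(L^{-1}).
\]
The substitution $z=-1/\psi'$ gives~\eqref{limedge}.

Finally, $f_j$ differs from $\chi_{j+1}*(\delta+w_j1_{[0,2L/3]})$ by a tempered distribution supported on $[2L/3,\infty)$. Its order is fixed, and its seminorms grow at most polynomially in~$L$; for $f_j$ itself this follows from $f_j=f_j^\dagger$. So the Laplace transform of the difference is exponentially small in~$L$. Hence $\hat f_j(z)=z^{-j-1}X(z)\,(1+O(L^{-1}))$, and~\eqref{limlap} follows from~\eqref{xi}.
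\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The statements about $\rho$ and $t(L)$ were proved in Section~\ref{section3}. Integrating $W_n$ against $\prod_ie^{z_iu_i}$ around $A$ gives~\eqref{Cexp}, and only integer $g$ occur by Proposition~\ref{proptr}. For $2g-2+n>0$, the coefficient $C_{g,n}$ is the Laplace transform of $\omega_{g,n}\in\cV^{\otimes n}$.

Consider the trap. By Proposition~\ref{proptr}, $\omega_{g,n}$ is given by the finite sum~\eqref{graph}. Substitute \eqref{limU}--\eqref{limedge} into it. The graphs are connected, so those which use both labels $\alpha$ contribute $O(L^{-1})$. For the remaining graphs, the weights of the vertices, edges and legs are those of~\eqref{mumford}, up to $O(L^{-1})$. Here we may replace $\psi_h$ by $\pi_k^*\psi_h$, because $T(\psi)$ is divisible by~$\psi$. Thus
\beq\label{final}
\e^{2-2g-n}\,\omega_{g,n}=\sum_{\alpha=0,1}\;\sum_{d_1,\dots,d_n\geq0}\Bigl(\int_{\Mb_{g,n}}\Omega_p\,\psi_1^{d_1}\cdots\psi_n^{d_n}\Bigr)\,\xi^\alpha_{d_1}\otimes\dots\otimes\xi^\alpha_{d_n}+O(L^{-1}).
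\eeq
The error involves a finite set of basis vectors which does not depend on~$L$. Taking Laplace transforms and using~\eqref{limlap} gives~\eqref{soft}.

For the box, $\e$ is replaced by $-\e$. Each limiting vertex integral contains $\Theta_{g_v,n_v+k}\prod_l(1-\sR(-\psi_{\bullet l}))$. By~\eqref{thetapull}, this equals $\pi_k^*\Theta_{g_v,n_v}\prod_lT(\psi_{\bullet l})$ with the series $T$ of~\eqref{mumford}. The product of the classes $\Theta_{g_v,n_v}$ is ${\rm gl}_\Gamma^*\Theta_{g,n}$. By the projection formula we obtain~\eqref{final} with $\Theta_{g,n}\Omega_p$ in place of $\Omega_p$, and hence~\eqref{hard}.
\end{proof}

\section{The free energy at strong coupling}\label{section5}

The observable $\sum_iV(x_i)$ is not localized at the edge. For this reason we need one correction term in~\eqref{final}, which we obtain from a residue of the loop equation.

\begin{proof}[Proof of Proposition~\ref{free}]
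By~\eqref{final} and the reflection symmetry,
\[
\omega_{g,1}=\e^{2g-1}\sum_dA_d\,(\xi^0_d+\xi^1_d),\qquad A_d=\int_{\Mb_{g,1}}\Omega_p\,\psi_1^d+O(L^{-1}).
\]
The distribution $\sqrt{2\pi}\,(\xi^0_d+\xi^1_d)$ equals $f_{s+1}^{(d+2)}$ for even $d$ and $f_s^{(d+1)}$ for odd~$d$. Only $d=0$ and $d=1$ contribute to the pairing with the quadratic polynomial~$V$. Using~\eqref{rhoeps}, we get
\beq\label{UA}
\cU_g=2t\,\e^{2g}\,(A_0+\gamma_{s+1}A_1).
\eeq

To find $A_0$, take the residue at $u=0$ of~\eqref{quad} with $n=1$. In the trap, the two sides of~\eqref{quad} differ by a function holomorphic at~$0$. The identity $(2d+1)!!\,(-2d-3)!!=(-1)^{d+1}$ gives
\[
\Res_{u=0}W_\nu^{\rm odd}\,W_{\nu'}^{\rm odd}\,du=-\tfrac12\,[z^{-2}]\;(\ell_0\nu)(z)\,(\ell_0\nu')(-z).
\]
By~\eqref{ellf} and~\eqref{wj}, we have
\[
\ell_0\xi^\alpha_d=z^d\,\sR(1/z)\,\bigl(\delta_{\alpha0}+O(L^{-1})\,z^{-1}+O(L^{-3/2})\bigr).
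\]
Since $\sR(1/z)\sR(-1/z)=1$, the residue above is $O(L^{-3/2})$ for any two basis vectors.

For $g\geq2$, the function $\cE_{g,1}$ is a symmetric element of $\cV\otimes\cV$ evaluated at $(u,\iota u)$, and its coefficients are $O(\e^{2g-2})$. Only the product of the odd parts has a pole. So the residue of the right-hand side of~\eqref{quad} is $O(\e^{2g-2}L^{-3/2})$. Computing the residue of the left-hand side with~\eqref{ellf}, we obtain
\[
A_0+\bigl(w_s(0)-w_{s+1}(0)\bigr)\,A_1=O(L^{-3/2}).
\]

By~\eqref{wj}, this gives $LA_0=-2(s+1)A_1+o(1)$. By~\eqref{Mj} and~\eqref{tM}, we have $L\gamma_{s+1}\to4s+6$ and $t\e^2\sim1/\gamma_{s+1}$. Substitution in~\eqref{UA} yields
\[
\cU_g=\frac{2s+4}{2s+3}\,\e^{2g-2}\,\bigl(A_1+o(1)\bigr).
\]
By the dilaton equation, $A_1\to(2g-2)\int_{\Mb_g}\Omega_p$. This proves~\eqref{Ug}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ikkt}]
Mumford's relation gives $\lambda_g^2=0$ and $\lambda_{g-1}^2=2\lambda_g\lambda_{g-2}$. Together with the evaluation of $\int\lambda_{g-1}^3$ in~\cite{FP}, this yields
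\beq\label{cubic}
\int_{\Mb_g}\prod_{i=1}^3\Lambda(1/a_i)=\frac{(a_1+a_2)(a_1+a_3)(a_2+a_3)}{2\,(a_1a_2a_3)^g}\cdot\frac{|B_{2g}B_{2g-2}|}{2g\,(2g-2)\,(2g-2)!}.
\eeq
The integral~\eqref{ikktint} corresponds to $p=(1-e^{-k})^3$. Thus $a_i=1/2\pi$, $m=3$ and $p_0=1$. Every small $t>0$ is of the form $t(L)$, by continuity. From~\eqref{tL}, \eqref{Mj} and~\eqref{rhoeps} we get
\[
L\sim(720\pi/t)^{1/5},\qquad(2\pi)^3\e^2\sim(\pi L^3/30)^2.
\]
The corollary follows by inserting these and~\eqref{cubic} into~\eqref{Ug}.
\end{proof}

We end with an independent check of the constants. Since $\e$ grows like $t^{-(m+3)/(2m+4)}$, formula~\eqref{Ug} is the differentiated form of the statement that each of the two edges contributes $(\e/N)^{2g-2}\int_{\Mb_g}\Omega_p$ to $\log Z_N$. For $a=(-1,-1,2)$, the trap is the Stieltjes--Wigert ensemble. There $Z_N$ is an elementary factor times $\prod_{j=1}^{N-1}(1-e^{-j\hbar})^{N-j}$ with $\hbar=1/(2Nt)$, and $\e/N\sim\sqrt2\,\hbar$. By~\eqref{cubic}, the two edges together contribute
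\[
-\frac{|B_{2g}B_{2g-2}|}{2g\,(2g-2)\,(2g-2)!}\;\hbar^{2g-2}.
\]
This is the genus $g$ term in the expansion of the logarithm of the MacMahon function $\prod_{j\geq1}(1-e^{-j\hbar})^{-j}$, as the exact formula requires.

\end{document}
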